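\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\crit}{\operatorname{Crit}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tail}{\operatorname{tail}}
\newcommand{\head}{\operatorname{head}}
\newcommand{\ind}[1]{\mathbf{1}\!\left[#1\right]}

\title{Word Measures on Symmetric Groups: a Short Proof}
\author{Claude}
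\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $w$ be an element of a free group which is not a proper power. Hanany and
Puder determined the first correction to the expected value of every stable
class function of a $w$-random permutation in $S_N$: it appears at order
$N^{1-\pi(w)}$, where $\pi(w)$ is the primitivity rank, and its coefficient
is an explicit multiple of the number of critical subgroups of $w$. We give a
short and elementary proof of this theorem. The expectation is expanded as a
sum over subgroups containing $w$. The subgroups in which $w$ is primitive
drop out by a minimality argument, and the others are controlled by a counting
argument based on a bi-invariant order of the free group. The proof uses
neither algebraic morphisms, nor the Puder--Parzanchevski theorem, nor
Louder's dependence theorem, nor character theory.
\end{abstract}

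\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\F$ be a free group with a finite basis $B$, and let $w\in\F$. A
\emph{$w$-random permutation} is the image of $w$ under a uniformly random
homomorphism $\F\to S_N$. We write $\E_w$ for expectation over such a
permutation, and $\E_{\mathrm{unif}}$ for expectation over a uniform one. The
class functions of interest are the polynomials in
\[
\xi_k(\sigma)=\fix(\sigma^k),\qquad k\ge1,
\]
where $\fix$ counts fixed points. For two such polynomials $f,g$, the number
$\E_{\mathrm{unif}}[fg]$ is independent of $N$ once $N$ is large (see
Section~\ref{subsec:copies}), and this value is denoted $\langle f,g\rangle$.

\subsection{Main theorem}

We call $w$ a \emph{non-power} if it is not of the form $u^m$ with $m\ge2$;
in particular, $w\ne1$. We say that $w$ is \emph{primitive} in a subgroup $H$
if it is a member of some basis of $H$.

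\begin{defn}[\cite{Pud14}]
The \emph{primitivity rank} $\pi(w)$ is the least rank of a subgroup of $\F$
which contains $w$ and in which $w$ is not primitive. The subgroups attaining
this minimum are called \emph{critical}, and they form the set $\crit(w)$. If
no such subgroup exists, then $\pi(w)=\infty$, $\crit(w)=\emptyset$, and
$N^{-\infty}$ stands for $0$.
\end{defn}

Puder and Parzanchevski \cite[Theorem~1.8]{PP15} proved that
\begin{equation}\label{eq:PP}
\E_w[\xi_1]=1+\frac{|\crit(w)|}{N^{\pi(w)-1}}+O\left(\frac1{N^{\pi(w)}}\right).
\end{equation}
Our subject is the following extension, due to Hanany and Puder.

\begin{thm}[{\cite[Theorem~1.3]{HP23}}]\label{thm:HP}
Let $w\in\F$ be a non-power and let
$f=\xi_1^{\alpha_1}\cdots\xi_k^{\alpha_k}$, where the integers
$\alpha_i\ge0$ are not all zero. Then $\langle f,\xi_1-1\rangle$ is a positive
integer, and
\[
\E_w[f]=\E_{\mathrm{unif}}[f]
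+\langle f,\xi_1-1\rangle\cdot\frac{|\crit(w)|}{N^{\pi(w)-1}}
+O\left(\frac1{N^{\pi(w)}}\right).
\]
\end{thm}

By linearity, the displayed estimate holds for every polynomial in the
$\xi_k$, and so for every stable character of the symmetric groups. We prove
Theorem~\ref{thm:HP} in full, relying only on the textbook facts about free
groups listed in Section~\ref{sec:subgroups}. In particular, \eqref{eq:PP} is
not assumed.

\subsection{Counting copies of a permutation}\label{subsec:copies}

Permutations act on the right. Let $\tau$ be a permutation of a set $S$ of
size $n\ge1$. For $\sigma\in S_N$, call a map
$\iota\colon S\to[N]=\{1,\ldots,N\}$ \emph{equivariant} if
$\iota(s\tau)=\iota(s)\sigma$ for all $s$, and let $I_\tau(\sigma)$ be the
number of equivariant injections. The theorem is simplest for these functions.

\begin{thm}\label{thm:main}
For every non-power $w\in\F$ and every $\tau$,
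\[
\E_w[I_\tau]=1+\fix(\tau)\cdot\frac{|\crit(w)|}{N^{\pi(w)-1}}
+O\left(\frac1{N^{\pi(w)}}\right).
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:HP} from Theorem~\ref{thm:main}]
Let $N>n$ and write $(N)_n=N(N-1)\cdots(N-n+1)$. Each of the $(N)_n$
injections $S\to[N]$ is equivariant for a uniform $\sigma$ with probability
$1/(N)_n$. Given that it is, $\sigma$ has $\fix(\tau)$ fixed points in its
image and, on average, one outside. Hence
\begin{equation}\label{eq:unif}
\E_{\mathrm{unif}}[I_\tau]=1,\qquad
\E_{\mathrm{unif}}[I_\tau\cdot(\xi_1-1)]=\fix(\tau).
\end{equation}
If $\tau$ has $\alpha_i$ cycles of length $i$ for every $i$, then $f(\sigma)$
is the number of all equivariant maps $S\to[N]$. Sorting these maps by their
fibers gives $f=\sum_P I_{\tau/P}$, where $P$ runs over the $\tau$-invariant
partitions of $S$ and $\tau/P$ is the induced permutation of the blocks. Now
sum Theorem~\ref{thm:main} and \eqref{eq:unif} over $P$. The constant
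$\langle f,\xi_1-1\rangle=\sum_P\fix(\tau/P)$ is positive because the
partition with a single block contributes $1$.
\end{proof}

\subsection{Earlier work}

The proof in \cite{HP23} develops free and algebraic morphisms of disconnected
core graphs, together with their pullbacks and norms, and studies left, right
and two-sided M\"obius inversions in two categories. It then applies a
dependence theorem of Louder \cite{Lou13}, and identifies the constant by
Frobenius' character formula for commutators. Later work extends the theorem
to wreath products \cite{Sho23} and derives exact formulas for stable
characters from the same M\"obius inversions \cite{PS25}. The papers
\cite{Cas24,TaS26} give bounds in terms of the dimension of a character, and
these do not contain Theorem~\ref{thm:HP} for general $w$.

Several ideas below are borrowed. Counting embedded graphs goes back to
\cite{Nic94,LP10}. Letting the ambient group vary, realizing it by random
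coverings, and expanding falling factorials into identifications are ideas of
\cite{PP15}. The functions $I_\tau$ correspond to the efficient morphisms of
\cite{PS25}, and the subgroup $H(\Gamma)$ of Definition~\ref{def:graph} occurs
in \cite[Section~7.1]{HP23}. Lemma~\ref{lem:strict} is a weak form of the
dependence theorems of \cite{Lou13,LW22}. Our proof of it is a stripped-down
version of the filtration argument of Louder and Wilton \cite{LW22}, in which
an edge count replaces the homology computation and the up-down lemma. The
order it uses is a stacking in the sense of \cite{LW17}; here it is read off
from a bi-invariant order of $\F$.

\subsection{Overview of the paper}

\subsubsection*{Outline of the proof of Theorem~\ref{thm:main}}

The main simplification is to attach each term in the expansion of
$\E_w[I_\tau]$ to a single \emph{subgroup containing $w$}, rather than to a
morphism of disconnected graphs. This is done so that the terms attached to
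subgroups of $J$ compute the same expectation with $J$ in place of $\F$. If
$w$ is primitive in $J$, that expectation is exactly $1$, and this one
observation yields all the cancellation we need. It remains to show that a
term of order $N^{-p}$ is attached to a subgroup of rank at most $p+1$, and to
find the terms for which a critical subgroup attains this bound. There are
$\fix(\tau)$ of them for each critical subgroup, all with positive sign.

\subsubsection*{Paper organization}

Sections~\ref{sec:subgroups} and~\ref{sec:graphs} set up the subgroups and
the graphs. The expansion and the cancellation are in
Section~\ref{sec:expansion}. Section~\ref{sec:proof} contains the rank bound
and completes the proof.

\section{From $\F$ to its subgroups}\label{sec:subgroups}

From now on $w$ is a non-power. Conjugating $w$ changes neither side of
Theorem~\ref{thm:main}, so we take $w$ cyclically reduced, of length $\ell$.
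Its $\ell$ cyclic rotations are then distinct elements of $\F$. We use the
following standard facts.

\begin{enumerate}
\item[(F1)] Subgroups of free groups are free. In a free group of finite rank
$m$, a generating list of length at most $m$ has length $m$ and is a basis
\cite[Section~I.2]{LS77}.
\item[(F2)] The fundamental group of a connected graph is free, with a basis
indexed by the edges outside any spanning tree. Its rank is $1-\chi$ if the
graph is finite, where $\chi=|V|-|E|$. The fundamental group of a connected
subgraph is a free factor \cite{Sta83}.
\item[(F3)] $\F$ has a total order invariant under left and right
multiplication, for example the Magnus order \cite[Chapter~3]{CR16}.
\end{enumerate}

\begin{lem}\label{lem:groups}
Let $w\in H\le J\le\F$.
\begin{enumerate}
\item If $w$ is primitive in $J$, then it is primitive in $H$.
\item If $J$ is critical, $J=\langle H,g_1,\ldots,g_j\rangle$ and
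$\rk H+j\le\rk J$, then $j=0$ and $H=J$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Realize $J$ as the fundamental group of a bouquet with $w$ as a petal. In
the covering corresponding to $H$, this petal lifts to a one-edge loop at the
basepoint, and a loop lies in no spanning tree.

(2) By (F1), a basis of $H$ together with $g_1,\ldots,g_j$ is a basis of $J$.
So $w$ is not primitive in $H$, and $\pi(w)\le\rk H=\pi(w)-j$.
\end{proof}

For a finitely generated subgroup $J\le\F$ containing $w$, define
\[
\Phi_J(N)=\E_{\varphi\in\Hom(J,S_N)}\left[I_\tau(\varphi(w))\right],
\]
with $\varphi$ uniformly random. Thus $\Phi_\F(N)=\E_w[I_\tau]$. If $w$
belongs to a basis of $J$, then $\varphi(w)$ is uniform, so by \eqref{eq:unif}
\begin{equation}\label{eq:primitive}
w\text{ primitive in }J\quad\Longrightarrow\quad\Phi_J(N)=1\text{ for all }N>n.
\end{equation}

\section{Graphs spanned by $w$-paths}\label{sec:graphs}

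Our graphs have directed edges labeled by $B$, and morphisms preserve
directions and labels. A path may cross edges in either direction, and its
label is an element of $\F$. A graph is \emph{folded} if distinct edges with
the same label have distinct tails and distinct heads. The \emph{Schreier
graph} $X_J$ of $J\le\F$ has the cosets $Jg$ as vertices, a $b$-edge from $Jg$
to $Jgb$ for each $b\in B$, and basepoint $J$. Labels identify its fundamental
group with $J$. We recall one more standard fact \cite{Sta83}.

\begin{enumerate}
\item[(F4)] If $\Gamma$ is connected and folded, labels map $\pi_1(\Gamma,s)$
isomorphically onto a subgroup $H\le\F$, and $\Gamma$ embeds in $X_H$ with $s$
going to the basepoint.
\end{enumerate}

\begin{defn}\label{def:graph}
A \emph{$\tau$-graph} is a folded graph $\Gamma$ with $S\subseteq V(\Gamma)$
such that for each $s\in S$ some path from $s$ to $s\tau$ spells $w$, and
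$\Gamma$ is the union of these $n$ paths. We call them the \emph{strands}. Let
$H(\Gamma)\le\F$ be the subgroup generated by $w$ and the labels of all paths
in $\Gamma$ with both ends in $S$.
\end{defn}

We identify $\tau$-graphs which are isomorphic by a map fixing $S$ pointwise.
A $\tau$-graph has at most $n\ell$ vertices and at most $n\ell$ edges, so there
are finitely many. It need not be connected. All its degrees are at least $2$
because $w$ is cyclically reduced, so $\chi(\Gamma)\le0$. The group
$H(\Gamma)$ is finitely generated, being a quotient of $\pi_1(\Gamma/S)$. For
each vertex $v$, fix the label $g_v$ of some path from $S$ to $v$.

\begin{lem}\label{lem:morphism}
A morphism $\Gamma\to X_J$ sending all of $S$ to the basepoint exists if and
only if $H(\Gamma)\le J$. It is then unique, and is given by $v\mapsto Jg_v$.
\end{lem}

\begin{proof}
A path in $X_J$ with label $g$ which starts at the basepoint ends at $Jg$.
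This gives necessity and uniqueness. If $H(\Gamma)\le J$, then the coset
$Jg_v$ does not depend on the chosen path, and hence $v\mapsto Jg_v$ respects
edges.
\end{proof}

\begin{example}\label{exa:one}
For $w\in H\le\F$, let $\Gamma_H$ be the subgraph of $X_H$ traced by the closed
path spelling $w$ at the basepoint. It is a $\tau$-graph for $n=1$. By (F4),
every $\tau$-graph with $n=1$ satisfies $\Gamma\cong\Gamma_{H(\Gamma)}$ and
$\rk H(\Gamma)=1-\chi(\Gamma)$. If $H$ is critical, then $H(\Gamma_H)$ is a
free factor of $H$ containing $w$, so it equals $H$ by
Lemma~\ref{lem:groups}(2). In particular, $\chi(\Gamma_H)=1-\pi(w)$, and
$\crit(w)$ is finite.
\end{example}

\section{Cancellation in the expansion of $\Phi$}\label{sec:expansion}

\begin{prop}\label{prop:expansion}
There is a list of \emph{terms} $(\Gamma;g_1,\ldots,g_j)$, each consisting of
a $\tau$-graph and $j\ge0$ elements of $\F$ and carrying a sign, such that for
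every finitely generated $J\ni w$ and every $N>n\ell$,
\begin{equation}\label{eq:expansion}
\Phi_J(N)=\sum_{(\Gamma;g_1,\ldots,g_j)}\pm N^{\chi(\Gamma)-j}\cdot
\ind{\langle H(\Gamma),g_1,\ldots,g_j\rangle\le J}.
\end{equation}
The list is independent of $J$ and $N$, it has finitely many terms for each
$j$, and the sum converges absolutely. The terms with $j=0$ are the
$\tau$-graphs, each appearing once with sign $+$.
\end{prop}

\begin{proof}
Put independent uniform permutations $\sigma_\epsilon\in S_N$ on the edges
$\epsilon$ of $X_J$. Let $Y$ be the covering graph with vertex set
$V(X_J)\times[N]$ and edges
$(\tail\epsilon,i)\to(\head\epsilon,i\sigma_\epsilon)$. Lifting closed paths
at the basepoint defines a homomorphism $\varphi\colon J\to S_N$. It is
uniformly random: given the permutations on a spanning tree, the images of the
corresponding basis of $J$ are independent and uniform.

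An injection counted by $I_\tau(\varphi(w))$ places $S$ in the fiber of $Y$
over the basepoint, and the paths spelling $w$ from these points form a
$\tau$-graph. So $I_\tau(\varphi(w))$ is the total number of embeddings of
$\tau$-graphs in $Y$ which send $S$ into this fiber.

Fix $\Gamma$. By Lemma~\ref{lem:morphism}, it contributes only if
$H(\Gamma)\le J$, and then its embeddings are the injective lifts of the
morphism $\eta\colon v\mapsto Jg_v$. There are
$\prod_{y\in V(X_J)}(N)_{|\eta^{-1}(y)|}$ injective lifts of the vertex set.
The edges in $\eta^{-1}(\epsilon)$ have distinct tails and distinct heads, so
each such lift extends to the edges with probability
$\prod_\epsilon 1/(N)_{|\eta^{-1}(\epsilon)|}$. Number the vertices and the
edges of $\Gamma$ once and for all, and let
\[
a_v=\sum_{u<v}\ind{g_ug_v^{-1}\in J},\qquad
a_e=\sum_{\substack{e'<e\\ \text{same label}}}
\ind{g_{\tail e'}\,g_{\tail e}^{-1}\in J}.
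\]
These count the earlier vertices or edges with the same image under $\eta$.
The two products above are therefore $\prod_v(N-a_v)$ and
$\prod_e(N-a_e)^{-1}$, and
\[
\Phi_J(N)=\sum_\Gamma\ind{H(\Gamma)\le J}\cdot N^{\chi(\Gamma)}
\prod_{v\in V(\Gamma)}\left(1-\frac{a_v}N\right)
\prod_{e\in E(\Gamma)}\ \sum_{m\ge0}\left(\frac{a_e}N\right)^m.
\]
Multiply out. Every factor $1/N$ comes with exactly one indicator of the form
$\ind{g\in J}$, which gives \eqref{eq:expansion}. Convergence is absolute
since $0\le a_e<n\ell<N$.
\end{proof}

Let $c_p(H)$ be the sum of the signs of the terms with
\begin{equation}\label{eq:term}
j-\chi(\Gamma)=p\qquad\text{and}\qquad\langle H(\Gamma),g_1,\ldots,g_j\rangle=H.
\end{equation}
Each $c_p$ is supported on finitely many subgroups, all finitely generated and
containing $w$, and
\begin{equation}\label{eq:series}
\Phi_J(N)=\sum_{p\ge0}N^{-p}\sum_{H\le J}c_p(H).
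\end{equation}

\begin{lem}\label{lem:cancel}
If $p\ge1$ and $w$ is primitive in $H$, then $c_p(H)=0$.
\end{lem}

\begin{proof}
Otherwise, among the finitely many counterexamples for this $p$, choose $J$
minimal under inclusion. By Lemma~\ref{lem:groups}(1), $c_p$ vanishes on all
proper subgroups of $J$. So the coefficient of $N^{-p}$ in $\Phi_J$ is
$c_p(J)\ne0$, contradicting \eqref{eq:primitive}.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

Suppose that $H$ is critical and $s\in S$ is a fixed point of $\tau$. Let
$\Gamma_{H,s}$ be the $\tau$-graph which is the disjoint union of $\Gamma_H$,
based at $s$, and of one circle spelling $w^{|O|}$ for every other cycle $O$
of $\tau$. By Example~\ref{exa:one}, $H(\Gamma_{H,s})=H$ and
$\chi(\Gamma_{H,s})=1-\pi(w)$. The only subgroup of rank at most $1$
containing $w$ is $\langle w\rangle$, so $\pi(w)\ge2$. Hence $\Gamma_H$ is not
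a circle, and different fixed points $s$ give different $\tau$-graphs.

\begin{prop}\label{prop:rank}
Every $\tau$-graph satisfies $\rk H(\Gamma)\le1-\chi(\Gamma)$. If equality
holds and $H=H(\Gamma)$ is critical, then $\Gamma=\Gamma_{H,s}$ for some fixed
point $s$ of $\tau$.
\end{prop}

We prove this in Sections~\ref{subsec:strict} and~\ref{subsec:extremal}, after
deducing the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\pi(w)=\infty$, then $w$ is primitive in $\F$ and \eqref{eq:primitive}
applies. Otherwise write $\pi=\pi(w)$. By Proposition~\ref{prop:rank}, every
term as in \eqref{eq:term} satisfies
\begin{equation}\label{eq:chain}
\rk H\ \le\ \rk H(\Gamma)+j\ \le\ 1-\chi(\Gamma)+j\ =\ p+1.
\end{equation}
So $c_0$ is supported on $\langle w\rangle$, and $c_0(\langle w\rangle)=1$
because $\Phi_{\langle w\rangle}=1$. If $p\ge1$ and $c_p(H)\ne0$, then $w$ is
not primitive in $H$ by Lemma~\ref{lem:cancel}, so $\pi\le\rk H\le p+1$. Thus
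$c_p=0$ for $1\le p\le\pi-2$, and $c_{\pi-1}$ is supported on $\crit(w)$.

Let $H$ be critical and $p=\pi-1$. Both inequalities in \eqref{eq:chain} are
now equalities. By Lemma~\ref{lem:groups}(2), the first forces $j=0$ and
$H(\Gamma)=H$. By Proposition~\ref{prop:rank}, the second then forces
$\Gamma=\Gamma_{H,s}$ for some $s$. Each of these $\fix(\tau)$ graphs does
appear, once and with sign $+$, so $c_{\pi-1}(H)=\fix(\tau)$. Taking $J=\F$ in
the convergent series \eqref{eq:series} gives the theorem.
\end{proof}

\subsection{A strict inequality}\label{subsec:strict}

\begin{lem}\label{lem:strict}
Let $\Gamma$ be a $\tau$-graph with $n\ge2$, in which the strands together
cross every edge at least twice. Then $\rk H(\Gamma)<1-\chi(\Gamma)$.
\end{lem}

\begin{proof}
Let $C$ be the folded circle of length $\ell$ spelling $w$. For a vertex or an
edge $c$ of $C$, let $S_c$ be the set of vertices or edges of $\Gamma$ which
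the strands occupy at position $c$. At the initial vertex of $C$ this set is
$S$. Since $\Gamma$ is folded, $|S_c|=n$ for every $c$. For an edge $e$ of $C$,
all edges in $S_e$ have the label of $e$, and taking tails or heads maps $S_e$
bijectively onto $S_{\tail e}$ or $S_{\head e}$.

Let $W$ be the quotient of $\Gamma$ obtained by identifying the elements of
each $S_c$ with one another. It is a connected labeled graph, possibly not
folded, in which $S$ has become one vertex. The labels of closed paths at this
vertex include all generators of $H(\Gamma)$. They also lie in $H(\Gamma)$,
because the morphism $\Gamma\to X_{H(\Gamma)}$ of Lemma~\ref{lem:morphism} is
constant on each $S_c$ and so factors through $W$. Hence $H(\Gamma)$ is a
quotient of $\pi_1(W)$, and it suffices to prove that $\chi(W)>\chi(\Gamma)$.

\medskip\noindent\emph{Ordering $C$.}
For a vertex $v$ of $C$, let $w_v$ be the rotation of $w$ starting at $v$.
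These elements are distinct, so the order in (F3) defines a total order on the
vertices: $u\prec v$ if $w_u<w_v$. A $b$-edge $e$ satisfies
$w_{\head e}=b^{-1}w_{\tail e}\,b$. Therefore two edges with the same label
have their heads in the same order as their tails. Order the edges of $C$
first by label, in any way, and then by tail.

\medskip\noindent\emph{Counting identifications.}
Collapse the sets $S_c$ one at a time in increasing order, treating vertices
and edges separately. Let $k(c)$ be the number of equivalence classes which
meet $S_c$ just before it is collapsed. That step reduces the number of
classes by $k(c)-1$, so
\begin{equation}\label{eq:count}
|V(\Gamma)|=|V(W)|+\sum_{v\in V(C)}(k(v)-1),\qquad
|E(\Gamma)|=|E(W)|+\sum_{e\in E(C)}(k(e)-1).
\end{equation}
Suppose that two edges of $S_e$ are equivalent before step $e$. They are
linked by a chain in which consecutive edges lie in a common set $S_{e'}$,
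where $e'\prec e$ has the label of $e$. Their tails are then linked through
the sets $S_{\tail e'}$, and $\tail e'\prec\tail e$. So the tails are
equivalent before step $\tail e$. This shows that $k(\tail e)\le k(e)$, and in
the same way $k(\head e)\le k(e)$. Every vertex of $C$ has degree $2$, so
\eqref{eq:count} gives
\[
\chi(W)-\chi(\Gamma)=\sum_e k(e)-\sum_v k(v)
=\sum_e\left(k(e)-\frac{k(\tail e)+k(\head e)}2\right)\ge0.
\]
If equality holds, then $k$ is constant around $C$. Its value at the smallest
vertex is $n$, so \eqref{eq:count} yields
$|E(\Gamma)|>(n-1)\ell\ge n\ell/2$. This is impossible, since the strands have
total length $n\ell$ and cross every edge at least twice.
\end{proof}

\subsection{The extremal graphs}\label{subsec:extremal}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
We use induction on $n$, allowing $n=0$. In that case $\Gamma$ is empty,
$\chi(\Gamma)=0$, and $H(\Gamma)=\langle w\rangle$ has rank $1$ and is not
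critical. The case $n=1$ is Example~\ref{exa:one}.

Let $n\ge2$. By Lemma~\ref{lem:strict}, we may assume that some edge $e$ is
crossed only once, by the strand starting at $t$, say. Let $O$ be the
$\tau$-cycle of $t$. The strands starting in $O$ form a closed path $\gamma$
at $t$ spelling $w^{|O|}$. The remaining strands form a $\tau|_{S'}$-graph
$\Gamma'\subseteq\Gamma-e$, where $S'=S\setminus O$.

Form $\widehat\Gamma$ from $\Gamma$ by adding a vertex $o$ and joining it to
each point of $S'\cup\{t\}$ by an edge with trivial label. Let
$\widehat\Gamma'$ consist of $\Gamma'$, the vertex $o$, and the edges from $o$
to $S'$. Every point of $O$ is joined to $t$ by a path spelling a power of
$w$. So $H(\Gamma)$ is generated by $w$ and the labels of
$\pi_1(\widehat\Gamma,o)$. Likewise, $H(\Gamma')$ is generated by $w$ and the
labels of $\pi_1(\widehat\Gamma',o)$.

The graphs $\widehat\Gamma'\subseteq\widehat\Gamma-e\subset\widehat\Gamma$ are
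connected, the middle one because $\gamma$ crosses $e$ exactly once. By (F2),
$\pi_1(\widehat\Gamma-e,o)$ is generated by $\pi_1(\widehat\Gamma',o)$ and
\[
j=\chi(\widehat\Gamma')-\chi(\widehat\Gamma-e)=\chi(\Gamma')-\chi(\Gamma)
\]
further elements. To generate $\pi_1(\widehat\Gamma,o)$ it is enough to add one
closed path crossing $e$ exactly once. We take $\gamma$, joined to $o$ by the
edge $ot$, whose label is a power of $w$. Therefore
$H(\Gamma)=\langle H(\Gamma'),g_1,\ldots,g_j\rangle$ for some $g_i\in\F$, and
by induction
\[
\rk H(\Gamma)\ \le\ \rk H(\Gamma')+j\ \le\ 1-\chi(\Gamma')+j\ =\ 1-\chi(\Gamma).
\]

Suppose now that equality holds and that $H=H(\Gamma)$ is critical. By
Lemma~\ref{lem:groups}(2), $j=0$ and $H(\Gamma')=H$. By induction,
$\Gamma'=\Gamma_{H,s}$, formed with respect to $\tau|_{S'}$, for some fixed
point $s\in S'$. It remains to see that $\gamma$ is an embedded circle disjoint
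from $\Gamma'$.

As $j=0$, every embedded circle in $\widehat\Gamma-e$ lies in
$\widehat\Gamma'$. Let $T$ be the component of $t$ in $\Gamma-e$. If $T$ met
$\Gamma'$, it would contain a point of $S'$, and then the edge $ot$, which is
not in $\widehat\Gamma'$, would lie on an embedded circle. So $T$ is disjoint
from $\Gamma'$, and consequently $T$ is a tree. Since $w$ is cyclically
reduced, deleting $e$ from $\gamma$ leaves a non-backtracking path in $T$, and
such a path is embedded. This completes the proof.
\end{proof}

\subsection{Some remarks}

\begin{rem}
For $n=1$ we have $I_\tau=\xi_1$, and Proposition~\ref{prop:rank} is just
Example~\ref{exa:one}. So the argument up to and including the proof of
Theorem~\ref{thm:main} establishes \eqref{eq:PP} for non-powers, without
Sections~\ref{subsec:strict} and~\ref{subsec:extremal}.
\end{rem}

\begin{rem}
As a check, take $f=\xi_1\xi_2$, so that $\tau=(1)(2\,3)$. The invariant
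partitions are $1|2|3$, $1|23$ and $123$, on which $\tau$ has $1$, $2$ and $1$
fixed points. The commutator $w=[x,y]$ has $\pi(w)=2$ and one critical
subgroup, so $\E_w[\xi_1\xi_2]=3+4/N+O(N^{-2})$. This agrees with the exact
rational function given in \cite[Section~1.1]{HP23}.
\end{rem}

\section*{Glossary}

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Notation & Meaning & Reference\\
\hline
$I_\tau(\sigma)$ & number of copies of $\tau$ in $\sigma$
  & Section~\ref{subsec:copies}\\
$n$, $\ell$ & size of the set $S$ permuted by $\tau$; length of $w$
  & Sections~\ref{subsec:copies}, \ref{sec:subgroups}\\
$\Phi_J$ & expectation of $I_\tau$ with ambient group $J$
  & Section~\ref{sec:subgroups}\\
$X_J$ & Schreier graph of $J$ & Section~\ref{sec:graphs}\\
$H(\Gamma)$ & subgroup attached to a $\tau$-graph
  & Definition~\ref{def:graph}\\
$c_p(H)$ & signed count of terms of order $N^{-p}$ attached to $H$
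  & Equation~\eqref{eq:term}\\
$\Gamma_H$, $\Gamma_{H,s}$ & the $w$-loop in $X_H$; the same with circles added
  & Example~\ref{exa:one}, Section~\ref{sec:proof}\\
\hline
\end{tabular}
\end{center}

\end{document}
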